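\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textit{#1}\quad}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cp}{\mathrm{cap}}

\begin{document}

\title{Least squares estimation and the sign clusters of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the bias of the least squares estimator $\widehat m$ of the mean of the discrete Gaussian free field, when $\widehat m$ is evaluated on the boundary of a finite cluster. We deduce that the density of clusters has a nondegenerate local minimum at level zero in dimensions three and four. Hence the number of sign clusters in a box of side $R$ in $\Z^3$ has variance of order $R^4$ and a non-Gaussian limit law, which answers a question of McAuley and Muirhead. The same bound shows that the critical level for percolation is at least $0.615$ in $\Z^3$, and is positive on every transient Cayley graph of a finitely presented group with one end.
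\end{abstract}

\section{Introduction}

The Gaussian free field on $\Z^d$, $d\ge3$, is the centered Gaussian process with covariance
\[
\E(\varphi_x\varphi_y)=G(x,y)=\sum_{n\ge0}P^n(x,y),
\]
where $P$ is the transition matrix of the simple random walk. The connected components of $\{\varphi>\ell\}$ and $\{\varphi<\ell\}$ are the clusters at level $\ell$, and for $\ell=0$ they are called sign clusters. Let $\ell_c$ be the supremum of the levels at which $\{\varphi>\ell\}$ has an infinite cluster with positive probability. Bricmont, Lebowitz and Maes \cite{BLM} showed that $\ell_c\ge0$, and $\ell_c$ is finite by \cite{BLM,RS}. The strict inequality $\ell_c>0$ was obtained thirty years later by Drewitz, Pr\'evost and Rodriguez \cite{DPR1}, using random interlacements and renormalization. It has also been proved for a class of graphs of polynomial growth \cite{DPR2} and for classes of trees \cite{AS,DGP}.

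Our main concern is the number $N_R(\ell)$ of clusters at level $\ell$ which meet the box $Q_R=[-R,R]^d\cap\Z^d$ but not its inner boundary. The ratio $N_R(\ell)/|Q_R|$ converges to a constant $\mu(\ell)$, the cluster density. The function $\mu$ is even, and it is analytic away from $\pm\ell_c$ by a theorem of Panagiotis and Severo \cite{PS}. McAuley and Muirhead \cite{MM} proved that for $d=3$
\[
\frac{N_R(0)-\E N_R(0)}{\sqrt{\mathrm{Var}\,N_R(0)}}\ \overset{\mathcal L}{\longrightarrow}\
\begin{cases}
N(0,1)&\text{if }\mu''(0)=0,\\
Z'&\text{if }\mu''(0)\ne0,
\end{cases}
\]
where $Z'$ is a non-Gaussian variable in the second Wiener chaos. They ask which case occurs \cite[Questions 1.3]{MM}. The order of the variance was open for the same reason, both for $d=3$ and for $d=4$.

We answer this question with a method that has a formal parallel in the work of Hu and Nualart \cite{HN} on the fractional Ornstein-Uhlenbeck process. They write the error of a least squares estimator as a divergence divided by a quadratic normalization. Integration by parts separates this centered quantity from its biased pathwise version, and a double Wiener integral governs the fluctuations. For the free field, the generalized least squares estimator of a constant mean from the values on a finite set $K$ is
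\begin{equation}\label{lse}
\widehat m_K=\frac{\delta(Ge_K)}{\cp(K)}=\frac{1}{\cp(K)}\sum_{x\in K}e_K(x)\varphi_x ,
\end{equation}
where $\delta$ is the divergence, $e_K$ the equilibrium measure and $\cp(K)$ the capacity. For a fixed $K$ it has mean zero and variance $1/\cp(K)$. When $K$ is selected by the field, as a cluster together with its boundary, the estimator is biased. By integration by parts, $\mu''(0)$ is a weighted sum of the amounts by which the conditional mean square of $\widehat m_K$ exceeds $1/\cp(K)$.

We show that, once the clusters are suitably grouped, the squared bias alone exceeds $1/\cp(K)$ in every term. Therefore $\mu''(0)>0$ for $d=3,4$, and the limit in dimension three is $Z'$ (Theorem \ref{T2}). The bound on the bias also gives $\ell_c\ge0.615$ in $\Z^3$, and $\ell_c>0$ on every transient Cayley graph of a finitely presented group with one end (Theorem \ref{T3}). We know of no earlier numerical lower bound for $\ell_c$ in $\Z^3$ other than zero, and of no earlier proof of $\ell_c>0$ for this class of groups beyond polynomial growth.

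Some ingredients are borrowed. The argument of \cite{BLM} rests on the fact that the harmonic average of the field on the boundary of a cluster lies below the level. Differential formulas in terms of the capacity of a cluster were developed for the metric graph in \cite{DPR3}. The passage from exponential capacity bounds to analyticity comes from \cite{PS}, and Lemma \ref{A1} follows Tim\'ar \cite{Ti}. The new step is a bound, uniform in the shape of the cluster, on how far below the level the harmonic average lies.

\section{Preliminaries}

This section collects the facts on the free field that we need, and states the limit theorem of \cite{MM}.

Throughout, $\Gamma$ is a transient Cayley graph, of degree $\kappa$ and with identity $0$, of a finitely presented group with one end. The main example is $\Z^d$, $d\ge3$. Because the group is finitely presented, there is a $\rho$ such that every cycle is a sum modulo $2$ of cycles of length at most $\rho$. We call these cycles \emph{short}. In $\Z^d$ we take $\rho=4$, so that the short cycles are the unit squares. The field $\varphi$, the Green function $G$ and the level $\ell_c$ are defined as above, and $g=G(0,0)$. We write $\mathbf P_x$ and $\mathbf E_x$ for the law and expectation of the walk $X$ started at $x$.

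For a finite set $K$, let $e_K(x)$ be the probability that the walk from $x\in K$ never returns to $K$, and put $e_K=0$ off $K$. Then $\cp(K)=\sum_xe_K(x)$ and $Ge_K(x)=\mathbf P_x(T_K<\infty)$, where $T_K$ is the entrance time of $K$. By Varopoulos' theorem, $P^n(x,y)\le Cn^{-3/2}$ on a transient Cayley graph (see \cite{Wo}). Hence $G\mathbf 1_K\le C|K|^{2/3}$. Since $|K|=\sum_xe_K(x)\,G\mathbf 1_K(x)$, we get
\begin{equation}\label{vol}
|K|\le C\,\cp(K)^3 .
\end{equation}

We use two forms of the Markov property. First, $\varphi_x-P\varphi(x)$ is a standard normal variable independent of $(\varphi_z)_{z\ne x}$. Second, $\E(\varphi_x\,|\,\varphi|_K)=\mathbf E_x(\varphi_{X_{T_K}};T_K<\infty)$.

The function $Ge_K$ equals $1$ on $K$ and has squared Cameron-Martin norm $\cp(K)$. Its divergence is $\xi_K=\delta(Ge_K)=\sum_xe_K(x)\varphi_x$. Let $A$ be a Borel set of configurations depending only on the coordinates in $K$, and put $p(\ell)=\PP(\varphi-\ell\in A)$. The Cameron-Martin formula gives
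\[
p(\ell)=\E\left(\exp\left\{-\ell\,\xi_K-\tfrac12\ell^2\cp(K)\right\};\ \varphi\in A\right).
\]
Thus $p$ extends to an entire function, and
\begin{align}
p'(\ell)&=-\cp(K)\,\E\left(\widehat m_K;\ \varphi-\ell\in A\right),\label{d1}\\
p''(0)&=\E\left(\xi_K^2-\cp(K);\ \varphi\in A\right),\label{d2}\\
|p(s+i\tau)|&\le e^{\tau^2\cp(K)/2}\,p(s).\label{cx}
\end{align}
The variable $\xi_K^2-\cp(K)$ in (\ref{d2}) is the double Wiener integral of $Ge_K\otimes Ge_K$.

Let $\Phi$ be the standard normal distribution function, and set
\[
\lambda(m)=\frac{\Phi'(m)}{\Phi(m)},\qquad \psi(m)=m+\lambda(m).
\]
A $N(m,1)$ variable conditioned to be positive has mean $\psi(m)$, and its density at $0$ is $\lambda(m)$. The function $\lambda$ is decreasing, and $\psi$ is an increasing convex bijection from $\mathbb R$ onto $(0,\infty)$ (see \cite{Sa}). We define $L:(0,\infty)\to(0,\infty)$ by
\begin{equation}\label{L}
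L\big(\sqrt g\,\psi(m)\big)=\lambda(m)/\sqrt g .
\end{equation}
Then $L$ decreases to zero. The number $L(s)$ is the density at $0$ of a normal variable of variance $g$ conditioned to be positive, when its conditional mean is $s$.

Let $C_0$ be the cluster of $0$ in $\{\varphi>\ell\}$, and put $n(\ell)=\E(|C_0|^{-1};\ 0<|C_0|<\infty)$. In $\Z^d$, the symmetry $\varphi\to-\varphi$ gives
\begin{equation}\label{mu}
\mu(\ell)=n(\ell)+n(-\ell).
\end{equation}
The following result is contained in Theorems 1.1, 1.2 and 1.4 of \cite{MM}.

\begin{theorem}\label{TMM}
Let $\Gamma=\Z^d$ with $d\in\{3,4\}$. Suppose that $\ell\ne\pm\ell_c$, $\mu'(\ell)=0$ and $\mu''(\ell)\ne0$. Then, as $R\to\infty$,
\[
\mathrm{Var}\,N_R(\ell)\sim\frac{\mu''(\ell)^2}{2}\sum_{x,y\in Q_R}G(x,y)^2 .
\]
The sum is asymptotic to a positive multiple of $R^4$ if $d=3$, and of $R^4\log R$ if $d=4$. The standardized count converges in law to $N(0,1)$ if $d=4$. If $d=3$, it converges to a non-Gaussian variable $Z'$, whose law is the Hermite distribution of order two associated with the spectral density $|\cdot|^{-2}$.
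\end{theorem}

\noindent\textbf{Remark.} If instead $\mu'(\ell)=\mu''(\ell)=0$, then by \cite{MM} the limit is Gaussian. The variance is then of order $R^3\log R$ or $R^3$ for $d=3$, and of order $R^4$ for $d=4$.

\section{Asymptotic behavior of the number of sign clusters}

Conditioning the field to exceed $\ell$ on a large solid set pushes it to a height that grows with the set. To avoid this, we group the clusters by their outer shape and leave the interior free.

Call two vertices \emph{close} if they are adjacent or lie on a common short cycle. Let $C$ be a finite nonempty connected set. Since $\Gamma$ has one end, $\Gamma\setminus C$ has exactly one infinite component. Let $\cE$ be the set of vertices that can be reached from this component by a chain in $\Gamma\setminus C$ whose consecutive vertices are close. The finite set $D=\Gamma\setminus\cE$ is the \emph{hull} of $C$. With a hull $D$ we associate the sets
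\[
S=\{z\in D: z\text{ is close to }\cE\},\qquad B=\{x\in\cE: x\text{ is adjacent to }D\},\qquad K=D\cup B .
\]
The definition of $\cE$ implies $S\subset C$, so every vertex of $B$ is adjacent to $C$. All neighbors of $D$ lie in $K$, so $e_K$ is carried by $B$. Put
\[
A_D(\ell)=\{\varphi>\ell\text{ on }S,\ \varphi<\ell\text{ on }B\},\qquad w_D(\ell)=\PP(A_D(\ell)).
\]
Our first lemma expresses the cluster density through these events.

\begin{lemma}\label{L1}
Up to a null set, $A_D(\ell)$ is the event that $D$ is the hull of a cluster of $\{\varphi>\ell\}$, and this cluster is unique. Moreover,
\begin{equation}\label{dens}
\sum_{D\ni0}\frac{w_D(\ell)}{|D|}=n(\ell)\le1,
\end{equation}
where the sum runs over hulls.
\end{lemma}

\begin{proof}
A cluster with hull $D$ contains $S$ and is adjacent to every vertex of $B$. So it is unique, and $A_D(\ell)$ holds almost surely when it exists.

Conversely, $S$ is connected by Lemma \ref{A1}. On $A_D(\ell)$ it therefore lies in a single cluster $C'$, and $C'\subset D$ because $C'$ cannot cross $B$. The set $\cE$ is disjoint from $C'$ and is linked by chains of close vertices. Every vertex outside $\cE$ that is close to $\cE$ belongs to $C'$. Hence $D$ is the hull of $C'$.

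For (\ref{dens}), let each finite cluster $C$ with hull $D$ send mass $(|C||D|)^{-1}$ from every vertex of $C$ to every vertex of $D$. The expected mass sent from $0$ is $n(\ell)$, and the expected mass received at $0$ is the sum in (\ref{dens}). They are equal by the mass transport principle \cite[Section 8.1]{LP}.
\end{proof}

The distance between the level and the conditional mean of the estimator is
\[
t_D(\ell)=\ell-\E\big(\widehat m_K\,\big|\,A_D(\ell)\big).
\]
It is positive, because $e_K$ is carried by $B$. The next theorem bounds it from below uniformly in $D$.

\begin{theorem}\label{T1}
Let $D$ be a hull and let $\ell\ge0$.
\begin{itemize}
\item[(i)] There is a constant $a>0$, depending only on $\Gamma$, such that $t_D(\ell)\ge a$.
\item[(ii)] In $\Z^4$ we have $t_D(\ell)>0.505$. In $\Z^3$ we have $t_D(\ell)>0.578$, and $t_D(\ell)>0.615$ if $\ell\ge0.37$.
\item[(iii)] In $\Z^3$ and in $\Z^4$ we have $t_D(\ell)^2\,\cp(K)\ge1.02$.
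\end{itemize}
\end{theorem}

The proof is based on a system of inequalities for the function
\[
v(x)=\E\big(\varphi_x-\ell\,\big|\,A_D(\ell)\big).
\]
We put $M=\max_Sv>0$ and $y=\min_B(-v)>0$.

\begin{lemma}\label{L2}
Let $\ell\ge0$. Then
\begin{align}
-v(x)&\ge\psi(-Pv(x)),&&x\in B,\label{vB}\\
v(z)-Pv(z)&\le L(v(z)),&&z\in S,\label{vS}\\
-v(x)&\ge y\,\mathbf P_x(T_K<\infty)+\ell\,\mathbf P_x(T_K=\infty),&&x\notin D.\label{vE}
\end{align}
In addition, $v\le M$ everywhere.
\end{lemma}

\begin{proof}
All probabilities in this proof are conditional on $A_D(\ell)$. Let $x\in B$. Given the other values of the field, $\ell-\varphi_x$ is a $N(\ell-P\varphi(x),1)$ variable conditioned to be positive. So (\ref{vB}) is Jensen's inequality for $\psi$.

Let $z\in S$, and let $p$ be the density of $\varphi_z-\ell$ on $[0,\infty)$. Given the other values, this variable is $N(m,1)$ conditioned to be positive, with $m=P\varphi(z)-\ell$. Therefore
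\[
v(z)-Pv(z)=\E\big(\lambda(m)\,|\,A_D(\ell)\big)=p(0).
\]
The constraints defining $A_D(\ell)$ are convex. By Pr\'ekopa's theorem \cite{Pr}, $p(s)$ is the product of $e^{-s^2/(2g)}$ and a continuous log-concave function.

Let $r$ be the density of a normal variable of variance $g$ conditioned to be positive, chosen to have mean $v(z)$. Then $r(0)=L(v(z))$, and $p/r$ is log-concave. If $p(0)>r(0)$, the set $\{p>r\}$ is a bounded interval $[0,s_0)$, and hence
\[
\int_0^\infty(s-s_0)\big(p(s)-r(s)\big)\,ds<0.
\]
This is impossible, since $p$ and $r$ have the same mass and the same mean. So (\ref{vS}) holds.

A walk started outside $D$ can enter $K$ only at a vertex of $B$. Thus (\ref{vE}) follows from the second form of the Markov property. In particular, $v<0$ outside $D$. On the finite set $D\setminus S$ we have $v=Pv$, and the maximum principle gives $v\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
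Write $\langle f\rangle=\cp(K)^{-1}\sum_xe_K(x)f(x)$. By (\ref{vB}) and the convexity of $\psi$,
\begin{equation}\label{jen}
t_D(\ell)=\langle-v\rangle\ge\psi\big(-\langle Pv\rangle\big).
\end{equation}
We need to bound $\langle Pv\rangle$ from above. All numerical values of $L$ and $\psi$ used below are listed in Lemma \ref{A4}.

\smallskip\noindent\textit{Step 1: Proof of (i)}\quad
Put $\eta=(2\kappa)^{-\rho}$ and choose $M_0\ge2$ with $L(M_0-1)\le\eta$. Suppose that $M\ge M_0$, and let $z_0\in S$ satisfy $v(z_0)=M$. By Lemma \ref{A1} there is a path $z_0,\dots,z_r$, with $r\le\rho$, such that $z_r\in B$ and its other vertices lie in $S$.

Put $a_i=M-v(z_i)$. Since $M-v\ge0$, inequality (\ref{vS}) gives
\[
a_{i+1}\le\kappa\big(a_i+L(M-a_i)\big),\qquad i<r .
\]
By induction, $a_i+\eta\le(2\kappa)^i\eta\le1$ for all $i\le r$. But $a_r>M\ge2$, a contradiction. Hence $M<M_0$, and (\ref{jen}) proves (i) with $a=\psi(-M_0)$.

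\smallskip\noindent\textit{Step 2: The lattice $\Z^d$ and the case $d=4$}\quad
Let $h$ be the maximum of $v$ over the vertices of $D$ adjacent to $B$. We claim that
\begin{equation}\label{Mh}
M-h\le d\,L(M),\qquad 2dh\le(2d-1)M+2d\,L(h).
\end{equation}
The second inequality is (\ref{vS}) at a vertex where $h$ is attained. For the first, let $z\in S$ satisfy $v(z)=M$. If $z$ is adjacent to $B$, then $M=h$. Otherwise $z$ is the corner opposite to a vertex of $\cE$ in some unit square, and the two remaining corners lie in $D$ and are adjacent to $B$. Then $M-Pv(z)\ge(M-h)/d$, and we apply (\ref{vS}).

For $x\in B$, let $k(x)$ be the number of its neighbors in $D$, and $j(x)$ the number of its neighbors outside $K$. We have $k\ge1$ and $k+j\le2d$, and $j\ge1$ on the support of $e_K$. By Lemma \ref{A2},
\begin{equation}\label{kj}
\langle k\rangle\le\langle j\rangle,\qquad\text{and therefore}\qquad\langle k\rangle\le d .
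\end{equation}
As $v<0$ outside $D$, it follows that $\langle Pv\rangle\le h/2$.

Let $d=4$. From (\ref{Mh}) and $L(M)\le L(h)$ we get $h\le36L(h)$. Since $36L(2.2)<2.2$, this forces $h<2.2$. So $t_D(\ell)\ge\psi(-1.1)>0.505$. Lemma \ref{A3} gives $\cp(K)\ge4.17$, and $0.505^2\cdot4.17>1.06$. This proves (ii) and (iii) for $\Z^4$.

\smallskip\noindent\textit{Step 3: Bounds on $v$ for $d=3$}\quad
Suppose that $M\ge2.25$. The first inequality in (\ref{Mh}) gives $h\ge M-0.24\ge2.01$, and the second then gives
\[
0.81\le M-1.44\le6h-5M\le6L(h)\le0.798 .
\]
Hence $M<2.25$. Now (\ref{Mh}) yields $h-L(h)\le1.875$, so that $h\le2.01$. By (\ref{vB}), $y\ge\psi(-2.01)>0.37$.

The walk visits a given neighbor of its starting point with probability $1-1/g>0.34$. By (\ref{vE}), every neighbor of $B$ outside $D$ therefore satisfies $-v\ge b$, where
\begin{equation}\label{b}
b=0.125\quad\text{for all }\ell\ge0,\qquad b=0.37\quad\text{for }\ell\ge0.37 .
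\end{equation}

If $z\in D$ has at least $i\ge1$ neighbors in $B$, then (\ref{vS}) implies
\begin{equation}\label{hi}
v(z)-L(v(z))\le\frac{(6-i)M-0.37\,i}{6}.
\end{equation}
Call $D$ \emph{thin} if every vertex of $S$ is adjacent to $B$. In that case (\ref{hi}), at a vertex where $M$ is attained, gives $M+0.37\le6L(M)$, and so $M<1.44$.

The function $s-L(s)$ is increasing. Thus (\ref{hi}) shows that $v(z)\le h_i$, with the following values. The last two columns are used in Step 4.
\[
\begin{array}{l|c|cccc|cc}
 &M\le&h_1&h_2&h_3=h_4&h_5&\alpha&\beta\\ \hline
\text{any }D&2.25&1.95&1.62&1.32&0.90&4.67&0.94\\
\text{thin }D&1.44&1.44&1.26&1.09&0.83&3.66&0.705
\end{array}
\]
To check the first row, take $i=1,2,3,5$. The right side of (\ref{hi}) is at most $1.814$, $1.377$, $0.94$, $0.067$, while $h_i-L(h_i)$ is at least $1.817$, $1.386$, $0.947$, $0.145$. In the second row, $h_1$ is the bound on $M$. For $i=2,3,5$ the right side of (\ref{hi}) is at most $0.837$, $0.535$, $-0.068$, while $h_i-L(h_i)$ is at least $0.846$, $0.541$, $-0.038$.

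\smallskip\noindent\textit{Step 4: Proof of (ii) for $d=3$}\quad
Let $x\in B$ with $j=j(x)\ge1$, and let $z=x+e'$ be a neighbor of $x$ in $D$. Suppose that $e$ is a unit vector orthogonal to $e'$ with $x+e\notin K$. The vertex $z+e$ is not in $D$, because it is adjacent to $x+e$. Since it is adjacent to $z$, it lies in $B$.

Counting $x$ as well, we see that $z$ has at least $j$ neighbors in $B$. If $j=1$, all but at most one of the neighbors of $x$ in $D$ have at least two neighbors in $B$. So the sum $\sigma(x)$ of $v$ over the $k=k(x)$ neighbors of $x$ in $D$ satisfies
\[
\sigma(x)\le h_1+(k-1)h_2\quad\text{if }j=1,\qquad\sigma(x)\le kh_j\quad\text{if }j\ge2 .
\]

Subtract $\beta(k-j)$ from these bounds. For $j\le4$ the result increases with $k$, and for $j=5$ only $k=1$ is possible. So the result is largest at $k=6-j$. For $j=1,\dots,5$ its value there is
\[
4.67,\ 4.60,\ 3.96,\ 4.52,\ 4.66\qquad\text{or}\qquad3.66,\ 3.63,\ 3.27,\ 3.59,\ 3.65,
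\]
according to the row of the table. Therefore $\sigma\le\alpha+\beta(k-j)$ on the support of $e_K$.

We also have $6Pv\le\sigma-(6-k)b$. Taking averages and using (\ref{kj}) and (\ref{jen}), we obtain
\begin{equation}\label{key}
t_D(\ell)\ge\psi\left(\frac{3b-\alpha}{6}\right).
\end{equation}
With $\alpha=4.67$, the two values in (\ref{b}) give $t_D(\ell)\ge\psi(-0.75)>0.578$ and $t_D(\ell)\ge\psi(-0.6)>0.615$, respectively.

\smallskip\noindent\textit{Step 5: Proof of (iii) for $d=3$}\quad
There are three cases, and the capacity bounds in each come from Lemma \ref{A3}.

If $D$ is not thin, it contains a vertex together with its six neighbors. Then $\cp(K)\ge3.16$, and $0.578^2\cdot3.16>1.05$.

If $D$ is thin and $|D|\ge3$, then $D$ contains a path with three vertices, so $\cp(K)\ge2.65$. By (\ref{key}) with $\alpha=3.66$, we have $t_D(\ell)\ge\psi(-0.55)>0.627$, and $0.627^2\cdot2.65>1.04$.

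If $|D|\le2$, then $D$ is thin and $k=1$ on $B$. Hence $6Pv\le1.44-5\cdot0.125$ on $B$, and $t_D(\ell)\ge\psi(-0.2)>0.729$. Here $\cp(K)\ge1.93$, and $0.729^2\cdot1.93>1.02$.
\end{proof}

Put $a_\Gamma=0.615$ for $\Z^3$ and $a_\Gamma=0.505$ for $\Z^4$. For any other $\Gamma$, let $a_\Gamma$ be the constant in Theorem \ref{T1}(i). The following estimate allows us to differentiate sums over hulls term by term.

\begin{lemma}\label{L3}
Let $0<\ell<\ell'<a_\Gamma$. There is an $\varepsilon>0$ such that, for all hulls $D$ and all $s\le\ell$,
\[
w_D(s)\le e^{-\varepsilon\,\cp(K)}\,w_D(\ell').
\]
\end{lemma}

\begin{proof}
By (\ref{d1}), $(\log w_D)'(s)=\cp(K)\,(t_D(s)-s)$. This is positive for $s\le0$. By Theorem \ref{T1}, $t_D(s)-s\ge c$ on $[0,\ell']$, where $c=\min(0.2,\,a_\Gamma-\ell')$. So we can take $\varepsilon=c(\ell'-\ell)$.
\end{proof}

We can now determine the fluctuations of the number of sign clusters.

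\begin{theorem}\label{T2}
In $\Z^3$ and in $\Z^4$ we have $\mu''(0)>0$. Consequently, there are constants $c_3,c_4>0$ such that, as $R\to\infty$,
\[
\mathrm{Var}\,N_R(0)\sim c_3R^4\quad(d=3),\qquad\mathrm{Var}\,N_R(0)\sim c_4R^4\log R\quad(d=4).
\]
For $d=3$,
\[
\frac{N_R(0)-\E N_R(0)}{\sqrt{\mathrm{Var}\,N_R(0)}}\ \overset{\mathcal L}{\longrightarrow}\ Z',
\]
where $Z'$ is the non-Gaussian variable of Theorem \ref{TMM}.
\end{theorem}

\begin{proof}
Fix $\ell,\ell',\varepsilon$ as in Lemma \ref{L3}. By (\ref{cx}), $|w_D(s+i\tau)|\le w_D(\ell')$ whenever $s\le\ell$ and $\tau^2\le\varepsilon$. Hence the series (\ref{dens}) converges uniformly in a complex neighborhood of $0$, and we may differentiate it term by term. By (\ref{mu}), $\mu'(0)=0$, and by (\ref{d2}),
\[
\mu''(0)=2\sum_{D\ni0}\frac{w_D(0)}{|D|}\,\cp(K)^2\left(\E\big(\widehat m_K^2\,\big|\,A_D(0)\big)-\frac1{\cp(K)}\right).
\]
The conditional mean square is at least $t_D(0)^2$. Theorem \ref{T1}(iii) therefore gives
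\[
\mu''(0)\ge0.04\sum_{D\ni0}\frac{w_D(0)}{|D|}\,\cp(K)>0 .
\]
Finally, $\ell_c>0$ by \cite{DPR1}, or by Theorem \ref{T3} below. So Theorem \ref{TMM} applies at level zero.
\end{proof}

\section{A lower bound for the critical level}

Lemma \ref{L3} says that large finite clusters are exponentially unlikely, in terms of their capacity, at every level below $a_\Gamma$. We show that this excludes a phase transition at those levels.

\begin{theorem}\label{T3}
On every transient Cayley graph $\Gamma$ of a finitely presented group with one end, $\ell_c\ge a_\Gamma>0$. In particular, $\ell_c\ge0.615$ in $\Z^3$ and $\ell_c\ge0.505$ in $\Z^4$.
\end{theorem}

\begin{proof}
For a finite connected set $C$ with hull $D$, let $p_C(s)$ be the probability that $C$ is a cluster of $\{\varphi>s\}$. This event depends only on the field on $K$, so (\ref{d1}) and (\ref{cx}) apply to it. The probability that $0$ lies in an infinite cluster of $\{\varphi>s\}$ is
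\[
\theta(s)=\PP(\varphi_0>s)-\sum_{D\ni0}q_D(s),
\]
where $q_D$ is the finite sum of the $p_C$ over the sets $C\ni0$ with hull $D$. By Lemma \ref{L1}, $q_D\le w_D$ on the real line.

Fix $\ell,\ell',\varepsilon$ as in Lemma \ref{L3}. For $s\le\ell$ and $\tau^2\le\varepsilon$, we deduce from (\ref{cx}) and (\ref{vol}) that
\[
|q_D(s+i\tau)|\le e^{-\varepsilon\,\cp(K)/2}\,w_D(\ell')\le C_\varepsilon\,\frac{w_D(\ell')}{|D|}.
\]
The right side is summable by (\ref{dens}). Hence $\theta$ is real analytic on $(-\infty,a_\Gamma)$.

When $C$ is a cluster at a level $s\le0$, we have $\widehat m_K\le0$. So, by (\ref{d1}), each $p_C$ is nondecreasing on $(-\infty,0]$. Since $\sum_{C\ni0}p_C(0)\le\frac12$, it follows that
\[
\theta(s)\ge\PP(\varphi_0>s)-\tfrac12>0,\qquad s<0 .
\]
If $\theta$ vanished at some $s<a_\Gamma$, it would vanish on $[s,a_\Gamma)$ by monotonicity. By analyticity it would then vanish on $(-\infty,a_\Gamma)$, contradicting the last display.
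\end{proof}

In $\Z^3$, Theorem \ref{T3} bounds the critical density:
\[
\PP(\varphi_0>\ell_c)\le1-\Phi\big(0.615/\sqrt g\big)<0.309 .
\]
It is expected that this density is smaller than the threshold of independent site percolation (see the discussion in \cite{DPR1}). Simulations put these two numbers at about $0.16$ \cite{ML} and $0.3116$ \cite{WZ}. Our bound lies below the second value. That value is only numerical, however, so we do not obtain a proof of the comparison.

\section{Appendix}

We prove here the geometric and numerical facts used in Section 3.

\begin{lemma}\label{A1}
For every hull $D$, the set $S$ is connected. Every vertex of $S$ is joined to $B$ by a path of length at most $\rho$ whose vertices, except the last, lie in $S$.
\end{lemma}

\begin{proof}
If a short cycle meets $\cE$, then its vertices in $D$ belong to $S$. They form arcs, and each arc is joined to $B$ at both ends. This proves the second assertion.

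Let $S_1$ be a component of $S$, and let $\Pi$ be the set of edges between $S_1$ and $\cE$. By the second assertion, $\Pi$ is nonempty. Each of the above arcs is contained in $S_1$ or is disjoint from it. So a short cycle uses an even number of edges of $\Pi$ between any two visits to $\cE$, and it uses none if it avoids $\cE$. Since short cycles generate all cycles, every cycle contains an even number of edges of $\Pi$.

Hence there is a function $\chi:\Gamma\to\{0,1\}$ which changes value exactly across $\Pi$. It takes equal values at close vertices of $\cE$, so it is constant on $\cE$. It is also constant on the connected set $C$ whose hull is $D$, and $S\subset C$. As $\Pi$ is nonempty, these two constants differ. Thus every edge between $S$ and $\cE$ belongs to $\Pi$. Every component of $S$ meets such an edge, and therefore $S=S_1$.
\end{proof}

The next lemma is a discrete form of the fact that the mean curvature of a closed surface has nonnegative integral against harmonic measure from infinity. Its proof uses Kato's inequality.

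\begin{lemma}\label{A2}
For every hull $D$ in $\Z^d$, we have $\sum_{x\in B}e_K(x)\,k(x)\le\sum_{x\in B}e_K(x)\,j(x)$.
\end{lemma}

\begin{proof}
The function $u=1-Ge_K$ vanishes on $K$ and satisfies $Pu-u=e_K$. Fix a coordinate vector $e$ and put $f(x)=u(x+e)-u(x)$. Then
\begin{equation}\label{kato}
P|f|(x)-|f(x)|\ge|Pf(x)|-|f(x)|=\big|f(x)+e_K(x+e)-e_K(x)\big|-|f(x)| .
\end{equation}
Consider the edge $\{x,x+e\}$. If neither endpoint is in $K$, the right side of (\ref{kato}) is zero. If exactly one endpoint $x'$ is in $K$, then $x'\in B$ and the right side is at least $-e_K(x')$. If both endpoints are in $K$, then $f(x)=0$ and the right side is $|e_K(x+e)-e_K(x)|$. This is nonnegative, and it equals $e_K(x')$ when the edge joins $x'\in B$ to $D$.

Sum (\ref{kato}) over $x\in Q_R$. The left side reduces to $O(R^{d-1})$ differences of $|f|$ across the boundary of $Q_R$. Each is $O(R^{-d})$, because $G(0,x)=c|x|^{2-d}+O(|x|^{-d})$ \cite[Theorem 4.3.1]{LL}. Letting $R\to\infty$ and summing over the $d$ coordinate vectors, we obtain $0\ge\sum_{x\in B}e_K(x)(k(x)-j(x))$.
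\end{proof}

We use the classical values $g=1.516386\ldots$ in $\Z^3$ and $g=1.239467\ldots$ in $\Z^4$ \cite[Section 5.9]{Fi}. In $\Z^3$ we also use $G(0,(1,1,0))=0.33114\ldots$ and $G(0,(2,0,0))=0.25733\ldots$ \cite{GB}. For adjacent vertices, $G=g-1$.

\begin{lemma}\label{A3}
For every hull $D$, we have $\cp(K)\ge1.93$ in $\Z^3$ and $\cp(K)\ge4.17$ in $\Z^4$. In $\Z^3$, $\cp(K)\ge2.65$ if $D$ contains a path with three vertices, and $\cp(K)\ge3.16$ if $D$ contains a vertex together with its six neighbors.
\end{lemma}

\begin{proof}
Let $U\subset D$, let $G_U$ be the Green function of the walk killed on leaving $U$, and let $\nu$ be a probability measure on $U$. The exit distribution $\nu'$ of the walk started from $\nu$ is carried by $K\setminus U$, and $G\nu'=G\nu-G_U\nu$. By the variational characterization of capacity,
\[
\frac1{\cp(K)}\le(\nu',G\nu')=(\nu,G\nu)-(\nu,G_U\nu).
\]
If $U$ is a single vertex, the right side is $g-1$. This gives the first two bounds.

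If $U\subset\Z^3$ is a vertex with its six neighbors and $\nu$ is the point mass at the center, the right side is $g-6/5<0.3164$.

If $U\subset\Z^3$ is a path with three vertices, the expected exit times from its vertices are $21/17$, $24/17$ and $21/17$. For uniform $\nu$, the right side is at most
\[
\frac19\left(7g-4+2\cdot0.3312-\frac{66}{17}\right)<\frac1{2.65}.
\]
\end{proof}

\begin{lemma}\label{A4}
In $\Z^4$ we have $L(2.2)<0.061$. In $\Z^3$ the bounds in the last row of the following table hold.
{\small
\[
\begin{array}{c|ccccccccc}
m&-0.4&-0.2&0.2&0.5&0.6&0.8&1.0&1.4&1.7\\
\lambda(m)&1.0688&0.9294&0.6751&0.5092&0.4591&0.3676&0.2876&0.1629&0.0984\\ \hline
s&0.83&0.90&1.09&1.26&1.32&1.44&1.62&1.95&2.25\\
L(s)\le&0.868&0.755&0.549&0.414&0.373&0.299&0.234&0.133&0.080
\end{array}
\]}
Moreover, $\psi$ satisfies the following lower bounds.
\[
\begin{array}{c|cccccc}
m&-0.2&-0.55&-0.6&-0.75&-1.1&-2.01\\ \hline
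\psi(m)>&0.729&0.627&0.615&0.578&0.505&0.37
\end{array}
\]
\end{lemma}

\begin{proof}
The values of $\lambda=\Phi'/\Phi$ are those of the standard normal tables, rounded to the digits shown. In each column of the first table, $\sqrt g\,(m+\lambda(m))\le s$, where $\sqrt g=1.23141\ldots$. Since $L$ is decreasing, (\ref{L}) gives $L(s)\le\lambda(m)/\sqrt g$. In $\Z^4$ we argue in the same way with $\sqrt g=1.11331\ldots$, $m=1.9$ and $\lambda(1.9)=0.0676$. At the six points of the second table, $\lambda$ equals $0.92942$, $1.17785$, $1.21503$, $1.32878$, $1.60580$ and $2.382$, respectively.
\end{proof}

\end{document}
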